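\documentclass[12pt]{article}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\diff}{\text{\sf Diff}}
\newcommand{\n}{\noindent}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{\mathbb R {\rm P}}

\begin{document}

\title{Exterior powers and the cohomology of the mapping class group of the punctured projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maldonado and Xicot\'encatl proved that, for $k\geq 2$, the mod-2 cohomology of the mapping class
group $\Gamma^k(\rp^2)$ is the free $\F_2[w_2,w_3]$-module on the cohomology of the configuration
space $F_k(\rp^2)/\Sigma_k$. We give a short proof that needs no calculation of the homology of
configuration spaces or loop spaces. It rests on Lefschetz duality and on the fact that an exterior
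power of a split injection is a split injection. The same argument shows that, for any smooth bundle
of closed manifolds, the mod-2 Leray--Hirsch condition passes to the associated bundles of unordered
configurations.
\end{abstract}

\section{Introduction}

Let $\diff(\rp^2;k)$ be the group of diffeomorphisms of the projective plane that carry a given set
of $k$ points to itself. Its group of components is the {\em mapping class group} $\Gamma^k(\rp^2)$.
For a space $Y$, write $F_k(Y)\subset Y^k$ for the space of $k$-tuples with distinct entries and
$C_k(Y)=F_k(Y)/\Sigma_k$ for the {\em unordered configuration space}. The rotations of $\R^3$ act on
$C_k(\rp^2)$, and the Borel construction of this action is a fiber bundle
\begin{equation}\label{E:main}
C_k(\rp^2)\longrightarrow X_k=ESO(3)\underset{SO(3)}{\times}C_k(\rp^2)\longrightarrow BSO(3).
\end{equation}
For $k\geq 2$ its total space is a $K(\Gamma^k(\rp^2),1)$, see \cite{W02}, \cite{MX17}. Throughout,
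homology and cohomology have coefficients in $\F_2$.

Our aim is a simpler proof of the main theorem of Maldonado and Xicot\'encatl
\cite[Theorems 4.1 and 4.2]{MX17}: the Serre spectral sequence of (\ref{E:main}) collapses at $E_2$,
and for $k\geq 2$
$$ H^*(\Gamma^k(\rp^2))\;\cong\;\F_2[w_2,w_3]\otimes H^*(C_k(\rp^2)) $$
as modules over $H^*(BSO(3))=\F_2[w_2,w_3]$.

Their proof, the only earlier one we know of, compares (\ref{E:main}) with the analogous bundle for
$\rp^\infty$. Its main step is the surjectivity of $H^*(C_k(\rp^\infty))\to H^*(C_k(\rp^2))$. This is
deduced from the calculation of the homology of labelled configuration spaces by B\"odigheimer,
Cohen and Taylor \cite{BCT89}, the naturality of that calculation with respect to handle
decompositions, and the homology of iterated loop spaces of spheres.

None of these results is used here. We view $C_k(M)$ as the complement of the fat diagonal in the
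symmetric product $SP^k(M)$. The mod-2 chains of the symmetric product relative to the fat diagonal
are, in each degree, the $k$-th exterior power of the chains of $M$. If a fiber $M$ injects in
homology into the total space of a bundle, then its chains split off, and hence so do their
exterior powers. Duality turns this splitting into the collapse of the spectral sequence. The
tools are the Dold--Kan correspondence, the Leray--Hirsch theorem and Lefschetz duality. All that the
collapse requires of $\rp^2$ is that its cohomology is generated by $w_1$ of the tautological line
bundle.

The method is closest to that of Franz \cite{Fr18}, who used work of Dold \cite{Do58} to show that
symmetric products of equivariantly formal spaces are equivariantly formal. Two devices below come
from his argument: applying a functor to a retraction of simplicial vector spaces, and mapping the
fiberwise symmetric product into the symmetric product of the total space. The use of duality to
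study configuration spaces mod 2 through truncated symmetric products is due to L\"offler and
Milgram \cite{LM88} and to B\"odigheimer, Cohen and Milgram \cite{BCM93}; see also \cite{Ka08}. Our
contribution is to run Franz's argument relative to the fat diagonal and over a closed manifold, so
that duality applies to the total space as well as to the fiber.

Section 2 identifies $X_k$ as an Eilenberg--MacLane space. Section 3 proves the main theorem from a
statement about symmetric products, which is established in Section 4. Section 5 is not needed for
the proof; it shows that exterior powers also give the Betti numbers.

\section{Configuration spaces and the group $\Gamma^k(\rp^2)$}

This section serves only to translate the result on $X_k$ into group cohomology. The asphericity of
$X_k$ is due to Wang \cite{W02} (see also \cite{CP26}), and its fundamental group is identified in
\cite{MX17}. We include the argument for completeness. It uses three classical facts.

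\begin{enumerate}
\item[(a)] The inclusion $SO(3)\to\diff(\rp^2)$ is a homotopy equivalence \cite{EE69}, \cite{Gr73}.
\item[(b)] Evaluation at a configuration, $\diff(\rp^2)\to C_k(\rp^2)$, is a principal bundle with
group $\diff(\rp^2;k)$ \cite{Pa60}.
\item[(c)] Forgetting the last point, $F_k(\rp^2)\to F_{k-1}(\rp^2)$, is a fiber bundle whose fiber
is $\rp^2$ with $k-1$ points removed \cite{FN62}.
\end{enumerate}

\begin{theorem}[\cite{W02}, \cite{MX17}]\label{T:Kpi1}
For $k\geq 2$, the space $X_k$ is a $K(\Gamma^k(\rp^2),1)$.
\end{theorem}

\n
{\em Proof:} Put $D=\diff(\rp^2)$. By (a), $X_k$ is weakly equivalent to $ED\times_D C_k(\rp^2)$. By
(b), the latter space is $ED/\diff(\rp^2;k)$, a classifying space for $\diff(\rp^2;k)$. Hence
$\pi_1X_k\cong\Gamma^k(\rp^2)$.

It remains to see that the covering space $Y_k=ESO(3)\times_{SO(3)}F_k(\rp^2)$ of $X_k$ is
aspherical. For linearly independent unit vectors $u,v$, the formula
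$$ ([u],[v])\longmapsto([u],[v-t\langle u,v\rangle u]),\qquad 0\leq t\leq 1, $$
defines an equivariant deformation retraction of $F_2(\rp^2)$ onto the space of pairs of
perpendicular lines. This is a single orbit with stabilizer $\Z_2\times\Z_2$, so
$Y_2\simeq B(\Z_2\times\Z_2)$. For $k\geq 3$, the map $Y_k\to Y_{k-1}$ is a map of bundles over
$BSO(3)$, so it has the same homotopy fiber as the map in (c). That fiber has the homotopy type of a
wedge of circles, and $Y_k$ is aspherical by induction. $\square$

\section{The mod-2 cohomology of the Borel construction}

Let $SP^k(Y)=Y^k/\Sigma_k$, and let $\Delta_k(Y)\subset SP^k(Y)$ be the {\em fat diagonal}, which
consists of the unordered tuples with a repeated entry. Its complement is $C_k(Y)$. We write
$\dim H^*$ for the sum of all Betti numbers, and use two textbook theorems.

\medskip

\n
{\bf Leray--Hirsch} \cite[Theorem 5.7.9]{Sp66}. Let $(T,T')$ be a fiber bundle pair over a connected
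CW complex $B$, with fiber $(S,S')$ and $\dim H^*(S,S')<\infty$. The subspaces may be empty. If the
restriction $H^*(T,T')\to H^*(S,S')$ is onto, then $H^*(T,T')\cong H^*(B)\otimes H^*(S,S')$ as
graded $H^*(B)$-modules.

\medskip

\n
{\bf Lefschetz duality} \cite[Theorem 6.2.19 and Section 6.9]{Sp66}. Let $T'\subset T$ be compact,
Hausdorff, locally contractible spaces such that $T-T'$ is an $n$-manifold without boundary. Then
$H^q(T,T')\cong H_{n-q}(T-T')$. Since the coefficients are $\F_2$, no orientation is involved, and
the isomorphism commutes with homeomorphisms of the pair.

\medskip

We first treat bundles over a closed manifold.

\begin{theorem}\label{T:bundle}
Let $M\to E\to B$ be a smooth fiber bundle of closed connected manifolds, and let $W\subset C_k(E)$
be the space of configurations contained in a single fiber. If $H^*(E)\to H^*(M)$ is onto, then so is
$H^*(W)\to H^*(C_k(M))$.
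\end{theorem}

\n
{\em Proof:} Let $T\subset SP^k(E)$ be the space of tuples contained in a single fiber, and put
$T'=T\cap\Delta_k(E)$. Then $(T,T')$ is a bundle pair over $B$ with fiber
$(S,S')=(SP^k(M),\Delta_k(M))$, and there are inclusions
$$ (S,S')\;\subset\;(T,T')\;\subset\;(SP^k(E),\Delta_k(E)). $$
Triangulate $E$ with the smooth submanifold $M$ as a subcomplex. By Theorem \ref{T:split} below, the
composite inclusion is onto in cohomology. Therefore so is the first inclusion, and the
Leray--Hirsch theorem gives
$$ \dim H^*(T,T')=\dim H^*(B)\cdot\dim H^*(S,S')<\infty . $$

The pair $(S,S')$ is a finite CW pair (Lemma \ref{L:ext}), so $T$ and $T'$ are also compact and
locally contractible. The complements $S-S'=C_k(M)$ and $T-T'=W$ are manifolds. Applying duality to
both pairs, we obtain
\begin{equation}\label{E:count}
\dim H^*(W)=\dim H^*(B)\cdot\dim H^*(C_k(M)).
\end{equation}

Every class in $H^*(S,S')$ extends to $(T,T')$, so $\pi_1B$ acts trivially on $H^*(S,S')$ and, by
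duality, on $H^*(C_k(M))$. Thus the two sides of (\ref{E:count}) are the dimensions of the terms
$E_\infty$ and $E_2$ of the Serre spectral sequence of $C_k(M)\to W\to B$. All its differentials
must vanish, and so the restriction to the fiber is onto. $\square$

\begin{theorem}\label{T:main}
For every $k\geq 1$, the mod-2 Serre spectral sequence of the bundle {\rm(\ref{E:main})} has
$E_2=E_\infty$, and
$$ H^*(X_k)\cong\F_2[w_2,w_3]\otimes H^*(C_k(\rp^2)) $$
as graded modules over $H^*(BSO(3))=\F_2[w_2,w_3]$.
\end{theorem}

\n
{\em Proof:} Take for $ESO(3)$ the space of orthonormal $3$-frames in $\R^\infty$, and let
$P\subset ESO(3)$ be the Stiefel manifold of such frames in $\R^{2k+4}$. The manifold
$E=P\times_{SO(3)}\rp^2$ is the projectivization of a $3$-plane bundle over the closed manifold
$B=P/SO(3)$. The powers of $w_1$ of the tautological line bundle on $E$ restrict to a spanning set
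of $H^*(\rp^2)$. By Theorem \ref{T:bundle}, every cohomology class of $C_k(\rp^2)$ extends to
$$ W=P\times_{SO(3)}C_k(\rp^2)\;\subset\;X_k . $$
Since $P$ is $2k$-connected, the pair $(X_k,W)$ is $(2k+1)$-connected, and $H^q(X_k)\to H^q(W)$ is an
isomorphism for $q\leq 2k$. The $2k$-manifold $C_k(\rp^2)$ has no cohomology in higher degrees.
Hence $H^*(X_k)\to H^*(C_k(\rp^2))$ is onto.

The differentials therefore vanish on both factors of $E_2=H^*(BSO(3))\otimes H^*(C_k(\rp^2))$.
Being derivations, they vanish identically. The isomorphism of modules follows from the
Leray--Hirsch theorem. $\square$

\medskip

Combining this with Theorem \ref{T:Kpi1} gives the statement about the group.

\begin{corollary}\label{C:group}
For $k\geq 2$, the graded $\F_2[w_2,w_3]$-modules $H^*(\Gamma^k(\rp^2))$ and
$\F_2[w_2,w_3]\otimes H^*(C_k(\rp^2))$ are isomorphic.
\end{corollary}

\n
{\bf Remark:} Let a compact Lie group $G\subset O(n)$ act smoothly on a closed connected manifold
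$M$, and suppose that $H^*(EG\times_GM)\to H^*(M)$ is onto. With $P$ a sufficiently connected Stiefel
manifold of $n$-frames, the same proof shows that $H^*(EG\times_GC_k(M))\to H^*(C_k(M))$ is onto for
all $k$. For $G=\Z_2$ this surjectivity is equivalent to maximality in the sense of the Smith--Thom
inequality \cite[Proposition 2.1]{Fr18}. The case of a maximal real algebraic curve was recently
obtained by Demory \cite{De26}, by computing Betti numbers.

\section{Homology of symmetric products}

For an $\F_2$-vector space $V$, let $\Lambda^kV$ be the quotient of $V^{\otimes k}$ by the span of
the pure tensors having two equal factors. In characteristic 2 the product
$v_1\wedge\dots\wedge v_k$ does not depend on the order of its factors, and the $k$-element subsets
of a basis of $V$ give a basis of $\Lambda^kV$. We apply $\Lambda^k$ to simplicial vector spaces one
degree at a time. The homology of a simplicial vector space is taken with respect to the sum of its
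face maps.

For a simplicial set $K$, let $\F_2[K]$ be the simplicial vector space with basis $K_n$ in degree
$n$, degenerate simplices included. Call $K$ finite if it has finitely many nondegenerate simplices.
The next lemma is Dold's description of the chains of a symmetric product \cite{Do58}, taken modulo
the fat diagonal.

\begin{lemma}\label{L:ext}
Let $Y$ be the realization of a finite simplicial set $K$. Then $(SP^k(Y),\Delta_k(Y))$ is a finite
CW pair and, naturally in $K$,
$$ H_*(SP^k(Y),\Delta_k(Y))\cong H_*(\Lambda^k\F_2[K]). $$
\end{lemma}

\n
{\em Proof:} Realization commutes with finite products and with colimits. So $SP^k(Y)$ is the
realization of the finite simplicial set $K^k/\Sigma_k$, whose $n$-simplices are the unordered
$k$-tuples of elements of $K_n$. The subspace $\Delta_k(Y)$ is the union of the images of the
diagonal maps $Y^{k-1}\to Y^k$, so it realizes the simplicial subset of tuples with a repeated entry.

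The unnormalized relative $n$-chains thus have as a basis the $k$-element subsets
$\{x_1,\dots,x_k\}$ of $K_n$. The $i$-th face of such a subset is $\{d_ix_1,\dots,d_ix_k\}$ if these
elements are distinct, and zero otherwise. Hence
$\{x_1,\dots,x_k\}\mapsto x_1\wedge\dots\wedge x_k$ is a natural isomorphism of chain complexes.
$\square$

\medskip

The {\em Dold--Kan correspondence} \cite{Do58}, \cite[Theorem 8.4.1]{We94} states that the normalized
chain functor $N$ is an equivalence from the category of simplicial vector spaces to that of
non-negatively graded chain complexes, and that homotopic maps correspond to chain homotopic maps.
It gives the following relative form of a lemma of Franz \cite{Fr18}.

\begin{theorem}\label{T:split}
Let $A$ be a subcomplex of a finite simplicial complex $Y$. If $H^*(Y)\to H^*(A)$ is onto, then so is
$$ H^*(SP^k(Y),\Delta_k(Y))\longrightarrow H^*(SP^k(A),\Delta_k(A)). $$
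\end{theorem}

\n
{\em Proof:} Order the vertices, so that $A\subset Y$ is the realization of an inclusion $L\subset K$
of finite simplicial sets. We first split the exact sequence of chain complexes
$$ 0\longrightarrow N\F_2[L]\longrightarrow N\F_2[K]\longrightarrow Q\longrightarrow 0 . $$
By hypothesis $H_*(A)\to H_*(Y)$ is injective, so the connecting homomorphism vanishes and every
cycle of $Q$ lifts to a cycle. Like any complex of vector spaces, $Q$ has a homogeneous basis of the
form $\{z_i,c_j,\partial c_j\}$, where the $z_i$ are cycles. Lift each $z_i$ to a cycle, each $c_j$
to any chain $\tilde c_j$, and $\partial c_j$ to $\partial\tilde c_j$. This is a chain map that
splits the sequence.

By the Dold--Kan correspondence, the inclusion $\F_2[L]\to\F_2[K]$ has a simplicial linear left
inverse $r$. Then $\Lambda^kr$ is a left inverse of $\Lambda^k\F_2[L]\to\Lambda^k\F_2[K]$. By
Lemma \ref{L:ext}, the inclusion of pairs is injective in homology, and hence onto in cohomology.
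$\square$

\medskip

This completes the proof of Theorem \ref{T:main} and Corollary \ref{C:group}.

\section{Calculation of the Betti numbers}

The cohomology of $C_k(\rp^2)$ is expressed in \cite[Section 6]{MX17} through that of Artin's braid
groups $B_j$, whose classifying spaces are the $C_j(\R^2)$. The formula can also be read off from
exterior powers. The groups $B_0$ and $B_1$ are trivial.

\begin{theorem}[\cite{MX17}]\label{T:braid}
There are isomorphisms of vector spaces
$$ H^q(C_k(\rp^2))\;\cong\;\bigoplus_{\epsilon=0}^{1}\;\bigoplus_{\ell=0}^{k-\epsilon}
H^{q-\ell-2\epsilon}(B_{k-\ell-\epsilon}). $$
\end{theorem}

\n
{\em Proof:} Let $\sigma^d$ be the standard simplicial $d$-simplex and put
$V_d=\F_2[\sigma^d]/\F_2[\partial\sigma^d]$, so that $NV_d$ is a single copy of $\F_2$ in degree $d$.
As in Lemma \ref{L:ext}, $\Lambda^jV_d$ is the chain complex of $SP^j(|\sigma^d|)$ relative to the
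tuples having a repeated entry or an entry on the boundary. The complement of these tuples is
$C_j(\R^d)$, so duality gives
$$ H_i(\Lambda^jV_d)\cong H^{jd-i}(C_j(\R^d)). $$
In particular, the homology of $\Lambda^\ell V_1$ is one copy of $\F_2$ in degree $\ell$. That of
$\Lambda^\epsilon V_0$ is one copy of $\F_2$ in degree $0$ if $\epsilon\leq 1$, and zero otherwise.

Let $K$ be a finite simplicial set realizing $\rp^2$. A complex of vector spaces is chain homotopy
equivalent to its homology, so $\F_2[K]\simeq V_0\oplus V_1\oplus V_2$ by the Dold--Kan
correspondence. A functor applied degreewise preserves simplicial homotopies
\cite[Theorem 5.6]{Do58}, and therefore
$$ \Lambda^k\F_2[K]\;\simeq\bigoplus_{\epsilon+\ell+j=k}
\Lambda^\epsilon V_0\otimes\Lambda^\ell V_1\otimes\Lambda^jV_2 . $$
Take homology in degree $2k-q$. By Lemma \ref{L:ext} and duality, the left side gives
$H^q(C_k(\rp^2))$. By the Eilenberg--Zilber and K\"unneth theorems, a summand with $\epsilon\leq 1$
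gives $H_{2k-q-\ell}(\Lambda^jV_2)\cong H^{q-\ell-2\epsilon}(B_j)$, and the other summands give zero.
$\square$

\medskip

Fuks \cite{Fu70} showed that $\dim H^q(B_j)$ is the number of partitions of $j$ into $j-q$ powers of
$2$. By Corollary \ref{C:group} and Theorem \ref{T:braid}, the Poincar\'e series
$\sum_q t^q\dim H^q(\Gamma^k(\rp^2))$, for $k\geq 2$, is then the coefficient of $z^k$ in
$$ \frac{1+t^2z}{(1-t^2)(1-t^3)(1-tz)}\;\prod_{i\geq 0}\frac{1}{1-t^{2^i-1}z^{2^i}} . $$

\medskip

\n
{\bf Example:} For $k=2$ this coefficient is
$$ \frac{1+2t+2t^2+t^3}{(1-t^2)(1-t^3)}=\frac{1}{(1-t)^2}. $$
This is the Poincar\'e series of the dihedral group $D_8$ of order 8, in agreement with the
isomorphism $\Gamma^2(\rp^2)\cong D_8$ of \cite{W02}, \cite{MX17}.

\begin{thebibliography}{99}

\bibitem{BCM93}
C.-F. B\"odigheimer, F.R. Cohen, and R.J. Milgram, \emph{Truncated symmetric products and
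configuration spaces}, Math. Z. \textbf{214} (1993), 179--216.

\bibitem{BCT89}
C.-F. B\"odigheimer, F.R. Cohen, and L.~Taylor, \emph{On the homology of configuration spaces},
Topology \textbf{28} (1989), 111--123.

\bibitem{CP26}
F.R. Cohen and J.~Pakianathan, \emph{Configuration spaces and braid groups}, arXiv:2606.17193.

\bibitem{De26}
A.~Demory, \emph{Maximality and configuration spaces on real algebraic curves}, arXiv:2609.35442.

\bibitem{Do58}
A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. (2)
\textbf{68} (1958), 54--80.

\bibitem{EE69}
C.J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential
Geometry \textbf{3} (1969), 19--43.

\bibitem{FN62}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{Fr18}
M.~Franz, \emph{Symmetric products of equivariantly formal spaces}, Canad. Math. Bull. \textbf{61}
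(2018), 272--281; arXiv:1604.08273.

\bibitem{Fu70}
D.B. Fuks, \emph{Cohomology of the braid group mod 2}, Funktsional. Anal. i Prilozhen. \textbf{4}
(1970), no.~2, 62--73.

\bibitem{Gr73}
A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 53--66.

\bibitem{Ka08}
S.~Kallel, \emph{Symmetric products, duality and homological dimension of configuration spaces},
Geom. Topol. Monogr. \textbf{13} (2008), 499--527.

\bibitem{LM88}
P.~L\"offler and R.J. Milgram, \emph{The structure of deleted symmetric products}, Braids (Santa
Cruz, CA, 1986), Contemp. Math., vol.~78, Amer. Math. Soc., 1988, pp.~415--424.

\bibitem{MX17}
M.A. Maldonado and M.A. Xicot\'encatl, \emph{On the cohomology of the mapping class group of the
punctured projective plane}, arXiv:1705.07937.

\bibitem{Pa60}
R.S. Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv.
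\textbf{34} (1960), 305--312.

\bibitem{Sp66}
E.H. Spanier, \emph{Algebraic topology}, McGraw-Hill, New York, 1966.

\bibitem{W02}
J.H. Wang, \emph{On the braid groups for ${\bf R}{\rm P}^2$}, J. Pure Appl. Algebra \textbf{166}
(2002), 203--227.

\bibitem{We94}
C.A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced
Mathematics, vol.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
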